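# The exact order of the maximum likelihood error in maximum entropy graph models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillar and Wibisono proved that the vertex potentials of a maximum entropy weighted graph can be estimated from one sample, provided the potentials are bounded and stay away from the boundary of the parameter space. For exponential and geometric weights we remove both hypotheses. For every parameter vector, we bound the tail of the sup-norm error of the maximum likelihood estimator above and below by one explicit function. This gives a necessary and sufficient condition for consistency, and no other estimator does better. The same holds for bounded weights, including the β-model, under a one-sided condition that allows arbitrary sparsity and heterogeneity. For all three models we also find the optimal dependence of the error on the bound for the potentials.

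## 1. The models and previous results

Let $n\ge3$. For $z\in\mathbb R^n$ and an edge $e=ij$ of the complete graph, write $z_e=z_i+z_j$. Given potentials $\theta$, put $t_{ij}=\theta_i+\theta_j$. The edge weights $A_e$ are independent, with density proportional to $e^{-t_ea}$ on one of three sets:

- **(E)** $[0,\infty)$, with parameter space $\Theta=\{\theta:\text{all }t_e>0\}$;
- **(G)** $\{0,1,2,\dots\}$, with the same $\Theta$;
- **(B)** $\{0,\dots,r-1\}$, with $\Theta=\mathbb R^n$. The case $r=2$ is the β-model.

Let $\mu(t)$ and $w(t)=-\mu'(t)$ be the mean and variance of a weight with parameter $t$. Let $d_i=\sum_{j\ne i}A_{ij}$ and $m(\theta)=\mathbb E_\theta d$. The maximum likelihood estimator (MLE) solves $m(\hat\theta)=d$. Put
$$\Delta=\|\hat\theta-\theta\|_\infty,$$
with $\Delta=\infty$ if the MLE does not exist.

**Unbounded weights.** Hillar and Wibisono [1] assume $0<L\le t_e\le M$ for fixed $L,M$. They prove that, with high probability,
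$$\Delta\lesssim \frac{M^2}{L}\sqrt{\frac{\log n}{n}}\ \text{ in (E)},\qquad \Delta\lesssim\frac{e^{5M}}{L}\sqrt{\frac{\log n}{n}}\ \text{ in (G)}.$$
Yan, Zhao and Qin [2] prove asymptotic normality when $M/L=o(n^{1/16}/\log^{1/8}n)$ in (E), and when $e^{17M}/L^3=o(\sqrt n/\log n)$ in (G). A unified framework appears in [3].

**Bounded weights.** For $\|\theta\|_\infty\le M$, the bound $\Delta\le C(M)\sqrt{\log n/n}$ is due to Chatterjee, Diaconis and Sly [4]; see also [1, 5]. The strongest later results I know for the β-model are the following. Write $w_{\min}=\min_e w(t_e)$ and $v_{\max}=\max_i\operatorname{Var}d_i$.

- Shao et al. [6] obtain sup-norm error $\sqrt{v_{\max}\log n}/(nw_{\min})$ for a lightly penalized MLE, provided $v_{\max}^3\log n\ll(nw_{\min})^4$. To cover the cube $\|\theta\|_\infty\le M$, this requires $e^{8M}\ll n/\log n$, and it gives error $e^{2M}\sqrt{\log n/n}$.
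- Feng, Jin, Tian and Yan [7] prove uniform consistency of a cycle-counting estimator. With $g_i=e^{-\theta_i}$, they assume $g_{\max}\to0$ and $g_{\min}^2\|g\|_1\gg\sqrt{\log n}$.
- Vojnović and Wang [8] prove that the MLE exists with high probability when $nw_{\min}\ge C\log n$. They also bound the mean squared error of a box-constrained MLE.

For the related Bradley–Terry model on a comparison graph with spectral gap $\lambda_2\gg\log^2n$, Han, Luo and Xu [9] obtain uniform error $\sqrt{\log n/\lambda_2}+\log^2n/\lambda_2$.

## 2. New results

Label the vertices so that $\theta_1\le\dots\le\theta_n$. Let $F_i$ be the set of edges containing $i$, and let $F_0$ be the set of edges avoiding vertex $1$. Define
$$k(t,s)=\int_0^s x\,w(t+x)\,dx,\qquad K_i(\varepsilon)=\sum_{e\in F_i}k(t_e,\varepsilon),\qquad \Psi(\varepsilon)=\sum_{i=0}^n e^{-K_i(\varepsilon)}.$$
Here $k(t,s)$ is the Kullback–Leibler divergence of the edge law with parameter $t+s$ from the law with parameter $t$.

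**Theorem 1.** *Consider (E) or (G) with any $\theta\in\Theta$, or (B) with all $t_e\ge-b$, where $b\ge0$. There are constants $c,C>0$ such that the following hold for all $n\ge3$ and $\varepsilon>0$, with $\varepsilon\le c$ in (G) and (B). The constants are absolute in (E) and (G), and depend only on $r,b$ in (B).*

*(a)* $\mathbb P_\theta(\Delta>C\varepsilon)\le C\,\Psi(\varepsilon)$.

*(b)* $\mathbb P_\theta(\Delta\ge c\varepsilon)\ge c\min\{1,\Psi(\varepsilon)\}$.

*(c) For every estimator $\tilde\theta$ there is $\theta'\in\Theta$ with $\|\theta'-\theta\|_\infty\le\varepsilon$ and*
$$\mathbb P_{\theta'}(\|\tilde\theta-\theta'\|_\infty\ge c\varepsilon)\ge c\min\{1,\Psi(\varepsilon)\}.$$

**Corollary 2.** *Along any sequence of parameters as in Theorem 1, with $r,b$ fixed, $\Delta\to0$ in probability if and only if $\Psi(\varepsilon)\to0$ for every $\varepsilon>0$.*

*In (B), and in (G) when $\min_e t_e$ is bounded away from zero, this condition is equivalent to*
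$$\sum_{i=1}^n e^{-\varepsilon\,\mathbb Ed_i}\to0\quad\text{for every }\varepsilon>0.$$
*In these two cases, $\min_i\mathbb Ed_i\gg\log n$ implies $\Delta=O_P\big(\sqrt{\log n/\min_i\mathbb Ed_i}\big)$.*

The next theorem is the optimal form of the three consistency theorems in [1]. It needs no lower bound $L$, and in (B) the potentials may diverge in both directions.

| Model | Parameter class | $\gamma$ | $N$ |
|---|---|---|---|
| (E) | $0<t_e\le M$ | $M$ | $n$ |
| (G) | $0<t_e\le M$ | $2\sinh(M/2)$ | $ne^{-M}$ |
| (B) | $\theta\in[-M,M]^n$, $M\ge1$ | $e^M$ | $ne^{-2M}$ |

**Theorem 3.** *There are constants $c,C>0$, absolute in (E) and (G) and depending only on $r$ in (B), with the following properties. If $q\ge1$ and $q\log n\le cN$, then every $\theta$ in the class satisfies*
$$\mathbb P_\theta\Big(\Delta>C\gamma\sqrt{q\log n/n}\Big)\le n^{-q}.$$
*If $\log n\le cN$, then every estimator has, at some point of the class, error at least $c\gamma\sqrt{\log n/n}$ with probability at least $c$.*

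*As $n\to\infty$, the MLE is consistent uniformly over the class if $\gamma^2\log n=o(n)$. Otherwise no estimator is.*

Thus $M^2/L$ becomes $M$, and $e^{5M}/L$ becomes $2\sinh(M/2)$. For the β-model, $e^{2M}$ becomes $e^M$, and the range $e^{8M}\ll n/\log n$ becomes $e^{2M}\ll n/\log n$. All of these are best possible.

I have not optimized the numerical constants. For (B) without the one-sided condition, I claim only the worst-case statement of Theorem 3.

## 3. Preliminaries

The constants $c,C$ may change from line to line. The standard basis vectors are $\mathbf e_i$.

Let $\mathcal M$ be the closed convex hull of the possible degree sequences. By standard exponential family theory (see [1, §2]), $m$ is a diffeomorphism from $\Theta$ onto the interior of $\mathcal M$. Also, whenever $\theta+y\in\Theta$,
$$\log\frac{d\mathbb P_{\theta+y}}{d\mathbb P_\theta}=\sum_e k(t_e,y_e)+y\cdot\big(m(\theta+y)-d\big).\tag{1}$$

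**Lemma 4.** *If $\Delta>R>0$, there are $\lambda\in(0,1)$ and $u$ with $\|u\|_\infty=R$ and $m(\theta+u)=(1-\lambda)m(\theta)+\lambda d$.*

*Proof.* For $0\le\lambda<1$ the right side is interior to $\mathcal M$. It therefore defines a continuous path $u(\lambda)$ with $u(0)=0$. Suppose the path never reaches norm $R$, and take a limit point $u$ as $\lambda\to1$. Then $\theta+u\in\Theta$: in (E) and (G) the edge means stay bounded along the path, while $\mu(0+)=\infty$. So $\theta+u$ is the MLE, and $\Delta\le R$. ∎

In (E), $w(t)=t^{-2}$ and we set $\eta=0$. In (G), $w(t)=e^{-t}(1-e^{-t})^{-2}$ and we set $\eta=1$. In both, $e^{\eta t}w(t)$ is nonincreasing and $t^2e^{\eta t}w(t)$ is nondecreasing. For $0<t\le t'$,
$$e^{-\eta t}t^{-2}\le w(t)\le t^{-2},\qquad w(t')\le w(t)\le (t'/t)^2e^{\eta(t'-t)}w(t').\tag{2}$$
For $0<s\le s'$ with $\eta s'\le1$, it follows that
$$k(t,s')-k(t,s)\ \ge\ e^{-1}s^2w(t+s)\log\frac{s'}s\ \ge\ c\min\{1,k(t,s)\}\log\frac{s'}s.\tag{3}$$
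For the first inequality, use $w(t+x)\ge e^{-1}(s/x)^2w(t+s)$ on $[s,s']$. For the second, use $k(t,s)\le s^2w(t)/2\le2e\,s^2w(t+s)$ if $t\ge s$, and $s^2w(t+s)\ge e^{-2}/4$ if $t<s$.

In (B), $w$ is even, positive and continuous, and $e^tw(t)\to1$ as $t\to\infty$. Since $-w'$ is the third central moment, $|w'|\le(r-1)w$. With $\Lambda=e^{r-1}$, we get
$$w(t)\asymp_r e^{-|t|},\qquad \Lambda^{-1}\le \frac{w(t+x)}{w(t)}\le\Lambda\quad(|x|\le1).\tag{4}$$
Similarly,
$$\mu(t)\asymp_{r,b}w(t)\asymp_{r,b}e^{-t}\qquad(t\ge-b).\tag{5}$$

## 4. The upper bound for unbounded weights

This section treats (E) and (G). The error can be much larger than some of the $t_e$, so we cannot linearize the likelihood equations. We show instead that a large error is detected by the slope of the likelihood in one of an explicit family of directions.

### 4.1 A domination principle

The next lemma is a version of the classical domination principle of potential theory; compare [10].

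**Lemma 5.** *Let $x_j>0$, for $j$ in a finite set. Put $W_{jl}=w(x_j+x_l)$, also for $j=l$, and $W(j,S)=\sum_{l\in S}W_{jl}$. Let $Y,S$ be subsets and let $\kappa>0$. If $W(j,Y)\le\kappa W(j,S)$ for all $j\in Y$, then $W(i,Y)\le16\kappa W(i,S)$ for all $i$.*

*Proof.* Let $g_j=e^{-\eta x_j}$ and $f_j=e^{\eta x_j}w(x_j)$. The two monotonicity properties preceding (2) give
$$\tfrac14g_jg_l\min(f_j,f_l)\le W_{jl}\le g_jg_l\min(f_j,f_l).$$
Put $H_S(y)=\sum_{l\in S}g_l\min(y,f_l)$. Then $H_Y\le4\kappa H_S$ at $0$ and at the points $f_j$, $j\in Y$. The function $H_Y$ is affine between consecutive such points and constant after the last. The function $H_S$ is concave and nondecreasing. Hence $H_Y\le4\kappa H_S$ on $[0,\infty)$. Evaluate at $f_i$. ∎

### 4.2 A deterministic certificate

Fix $\delta>0$. Say that $z\in\{0,\pm1\}^n$ *fires* if
$$\theta+\delta z\in\Theta\quad\text{and}\quad z\cdot\big(m(\theta+\delta z)-d\big)>0.$$

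**Proposition 6.** *There is an absolute constant $C_0\ge10$ with the following property. Let $R=C_0\delta$ and $\tau=R/10$, and assume $\eta R\le1$. If $\Delta>R$, then one of these vectors fires:*

- *$\pm\mathbf e_i$, for some $i$;*
- *$\pm(\mathbf e_h-\mathbf 1_T)$, for some $T\subseteq[n]\setminus\{h\}$ and some $h$ with $h=1$ or $\theta_h\le\tau$.*

*Proof.* Put $C_1=2\cdot61^2e^3$ and $a=R/(1024C_1^2)$, and choose $C_0$ so that $\delta=a/16$.

Since $\mu$ is decreasing, $z\cdot(m(\theta+\delta z)-m(\theta))\le0$. So a vector that fires for $(1-\lambda)m(\theta)+\lambda d$ also fires for $d$. By Lemma 4 we may assume $d=m(\theta+u)$ with $\|u\|_\infty=R$. Write $\hat t_e=t_e+u_e>0$. Suppose that none of the listed vectors fires.

**Step 1: choosing $h$.** Call an edge *stiff* if $\max(t_e,\hat t_e)\le\tau$ and it has an endpoint $i$ with $|u_i|\ge R/2$.

Suppose two stiff edges are disjoint. The three perfect matchings of their four endpoints have the same $t$-sum and the same $\hat t$-sum. So all six edges have $t_e,\hat t_e\in(0,2\tau]$, and hence $|u_e|\le2\tau$. The identity $2u_i=u_{ij}+u_{il}-u_{jl}$ gives $|u_i|\le3\tau<R/2$ at all four vertices, a contradiction. The same identity excludes a stiff triangle. Thus the stiff edges form a star.

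If there are two stiff edges $hi,hj$, their centre satisfies $2\theta_h=t_{hi}+t_{hj}-t_{ij}\le2\tau$. If there is exactly one, let $h$ be an endpoint of smaller potential. If there is none, let $h=1$. In all cases every stiff edge contains $h$, and either $h=1$ or $\theta_h\le\tau$.

Consequently $\theta_l\ge-\tau$ and $\theta_h\le\theta_l+2\tau$ for every $l\ne h$. Put $W_{jl}=w(\theta_j+\theta_l+2R)$. Lemma 5 applies on $[n]\setminus\{h\}$ with $x_l=\theta_l+R\ge0.9R$. By (2),
$$W_{jl}\le2W_{jh}\qquad(j,l\ne h,\text{ possibly }j=l).\tag{6}$$

**Step 2: edge estimates.** For a sign $\sigma$ and $s\in\{\delta,2\delta\}$, put
$$D_e(\sigma,s)=\sigma\big[\mu(t_e+\sigma s)-\mu(\hat t_e)\big]=\int_s^{\sigma u_e}w(t_e+\sigma x)\,dx.$$
This is defined when $t_e+\sigma s>0$. A vector $z$ fires exactly when
$$\sum_{e:\,z_e\ne0}|z_e|\,D_e(\operatorname{sgn}z_e,|z_e|\delta)$$
is defined and positive. We use two estimates.

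(i) If $\sigma u_e\ge s$, then $D_e(\sigma,s)$ is defined and is at least $(\sigma u_e-s)W_e$. This holds because $t_e+\sigma s$ lies between $t_e$ and $\hat t_e$, and both are at most $t_e+2R$.

(ii) Suppose $e$ avoids $h$, has an endpoint with $|u_i|\ge R/2$, and satisfies $\sigma u_e\ge-a$. Then $D_e(\sigma,s)$ is defined and is at least $-C_1aW_e$.

To prove (ii), we may assume $\sigma u_e<s$, by (i). The interval $[t_e-a,t_e+a]$ then contains $t_e$, $\hat t_e$ and $t_e+\sigma s$. Since $e$ is not stiff, every point $y$ of this interval exceeds $\tau-2a\ge R/20$. Also $t_e+2R\le y+3R$, so (2) gives $w(y)\le61^2e^3W_e$. The range of integration has length at most $2a$, which proves (ii).

**Step 3: extreme vertices on the side of $h$ carry little weight.** Fix $\sigma$ with $\sigma u_h\ge0$, and put
$$Y=\{j\ne h:\sigma u_j\ge R-a\},\qquad O=[n]\setminus(Y\cup\{h\}).$$
Let $j\in Y$. Edges from $j$ to $Y\cup\{h\}$ have $\sigma u_e\ge R-a$, so $D_e(\sigma,\delta)\ge RW_e/2$ by (i). Edges from $j$ to $O$ satisfy (ii). Since $\sigma\mathbf e_j$ does not fire,
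$$W_{jh}+W(j,Y\setminus\{j\})\le\kappa W(j,O),\qquad \kappa=\frac{2C_1a}{R}=\frac1{512C_1}.$$
Fix $i\in O$. By (6), both $W(j,Y)$ and $W_{ji}$ are at most $2\kappa W(j,O)$. Hence $W(j,Y)\le4\kappa W(j,O\setminus\{i\})$ for every $j\in Y$. Lemma 5 gives
$$W(i,Y)\le64\kappa\,W(i,O\setminus\{i\}).\tag{7}$$
As $n\ge3$, this also shows that $O\setminus\{i\}$ is nonempty.

Let $T=\{i\ne h:-\sigma u_i\ge R-a/2\}\subseteq O$, and take $i\in T$. Edges from $i$ to $O$ have $-\sigma u_e\ge a/2$. Edges from $i$ to $Y$ satisfy (ii) with sign $-\sigma$. By (i), (ii) and (7), for any choices $s_l\in\{\delta,2\delta\}$,
$$\sum_{l\ne h,i}D_{il}(-\sigma,s_l)\ge\Big(\frac a4-64\kappa C_1a\Big)W(i,O\setminus\{i\})>0.\tag{8}$$

**Step 4: some vector fires.** Suppose first that $\sigma u_h\ge R-a/4$. For $l\notin T\cup\{h\}$ we have $\sigma u_{hl}>a/4$, so $D_{hl}(\sigma,\delta)>0$. Let $z=\sigma(\mathbf e_h-\mathbf 1_T)$. Add these inequalities to (8) for all $i\in T$, taking $s_l=|z_{il}|\delta$. Edges inside $T$ are counted twice, as required. Thus $z$ fires, a contradiction.

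Suppose now that $\sigma u_h<R-a/4$. We claim that some $i$ has $-\sigma u_i\ge R-\delta$. This is clear unless some $j$ has $\sigma u_j=R$. In that case $\sigma\mathbf e_j$ does not fire, so by (i) some edge $ji$ has $\sigma u_{ji}\le\delta$, and this $i$ works.

Since $\sigma u_h\ge0$, we have $i\ne h$. Hence $i\in T$ and $-\sigma u_{ih}>a/4-\delta>\delta$. By (i) and (8), $-\sigma\mathbf e_i$ fires, again a contradiction. ∎

### 4.3 Proof of Theorem 1(a) for (E) and (G)

Write $K_i=K_i(\varepsilon)$ and $\Psi=\Psi(\varepsilon)$. We may assume $\Psi\le1$. Let $k_e=k(t_e,\varepsilon)$ and $\bar k_e=\min(1,k_e)$, and write $k(F),\bar k(F)$ for their sums over an edge set $F$.

By (3), we can choose $\delta\ge\varepsilon$ to be an absolute multiple of $\varepsilon$ such that $k(t_e,\delta)\ge k_e+3\bar k_e$ for all $e$. Take $R,\tau$ as in Proposition 6. In (G), the assumption $\varepsilon\le c$ ensures $R\le1$.

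Since $w$ decreases, $k(t,-s)\ge k(t,s)$ for $0<s<t$. So (1) gives
$$\mathbb P(z\text{ fires})\le e^{-k(\partial z)-3\bar k(\partial z)},\qquad \partial z:=\{e:z_e\ne0\}.\tag{9}$$
The vectors $\pm\mathbf e_i$ contribute at most $2\Psi$.

Fix $h$. For $z=\pm(\mathbf e_h-\mathbf 1_T)$, the set $E_T=\partial z$ consists of the edges $hl$ with $l\notin T$, together with the edges that avoid $h$ and meet $T$. For $l\ne h$ put
$$K_l'=K_l-k_{hl},\qquad \bar K_l'=\sum_{j\ne h,l}\bar k_{lj},\qquad \pi_l=e^{-k_{hl}}+e^{-\bar K_l'},$$
and let $\Pi=\prod_{l\ne h}\max(1,\pi_l)$.

Both $K_l'$ and $k_{hl}$ are nonincreasing in $l$, so $K_i'+k_{hj}\ge K_{\max(i,j)}$. If $i\in T$ and $j\notin T\cup\{h\}$, we therefore have
$$k(E_T)+2\bar k(E_T)\ge K_{\max(i,j)}+\sum_{l\notin T\cup\{h,j\}}k_{hl}+\sum_{l\in T\setminus\{i\}}\bar K_l'.$$
Thus the sum of $e^{-k(E_T)-2\bar k(E_T)}$ over all $T$ containing $i$ but not $j$ is at most $\Pi e^{-K_{\max(i,j)}}$.

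Every nonempty proper subset $T$ of $[n]\setminus\{h\}$ separates the least vertex of that set from some other vertex. The two remaining choices of $T$ have $k(E_T)=K_h$ and $k(E_T)\ge K_0$. Hence
$$\sum_Te^{-k(E_T)-2\bar k(E_T)}\le(2\Pi+1)\Psi.\tag{10}$$

Call $l\ne h$ *regular* if $k_{hl}\ge1$ or if all edges at $l$ have $k_e\le1$. A regular vertex satisfies $\pi_l\le1+e^{1-K_l}$, by the following cases.

- If all edges at $l$ have $k_e\le1$, then $\bar K_l'\ge K_l-1$.
- If $k_{hl}\ge1$ and $K_l'\ge1$, then $\bar K_l'\ge1$ and $\pi_l\le2/e$.
- If $K_l'<1$, then $k_{hl}\ge K_l-1$.

When $h=1$, the edge $1l$ maximizes $k_e$ among edges at $l$. So every $l$ is regular, and $\Pi\le\exp(e\Psi)\le e^e$. By (9) and (10), the case $h=1$ contributes at most $C\Psi$.

Now let $h\ne1$ and $\theta_h\le\tau$, so that all $\theta_l\ge-\tau$. Put $U=\{l:\theta_l\le2\tau\}$, which contains $1$ and $h$. An edge with an endpoint outside $U$ has $t_e\ge\tau\ge\varepsilon$, and hence $k_e\le1$. So all vertices outside $U$ are regular.

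An edge inside $U$ has $k_e\ge\varepsilon^2w(5\tau)/2$. By (2), it has $\bar k_e\ge c_1$ for an absolute constant $c_1>0$. Therefore
$$\Pi\le\exp\big(e+|U|e^{-c_1(|U|-2)}\big)\le C.$$
Moreover, $E_T$ contains at least $|U|-2$ edges inside $U$. Indeed, take the edges at a vertex of $T\cap U$ that avoid $h$, or the edges at $h$ if $T\cap U$ is empty. So the factor $e^{-\bar k(E_T)}$ in (9), which was not used in (10), is at most $e^{-c_1(|U|-2)}$.

There are at most $|U|$ choices of $h$. Together they contribute at most $C|U|e^{-c_1(|U|-2)}\Psi\le C\Psi$. Proposition 6 now gives $\mathbb P(\Delta>R)\le C\Psi$. ∎

## 5. Upper bounds for bounded weights

In model (B), put $w_e=w(t_e)$, $v_i=\sum_{j\ne i}w_{ij}$ and $\xi=m(\theta)-d$. The covariance matrix $V$ of $\xi$ satisfies $z^\top Vy=\sum_ew_ez_ey_e$.

We sum the likelihood equations over a level set of the error, a device used in the Bradley–Terry literature [9, 11]. A covering argument lets us work with a single well-chosen level, which avoids logarithmic losses.

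**Proposition 7.** *There are $c,C>0$, depending only on $r$, with the following property. Let $\theta\in\mathbb R^n$ and $0<\varepsilon_i\le c$. Suppose that*
$$|\xi_i|\le\varepsilon_iv_i\ \text{ for all }i,\qquad z\cdot\xi\le\sum_{ij\in\partial z}w_{ij}\max(\varepsilon_i,\varepsilon_j)\ \text{ for all }z\in\{0,\pm1\}^n.\tag{11}$$
*Then $\Delta\le C\sum_l\max_{i\ne l}\varepsilon_iw_{il}/v_i$.*

*Proof.* Put $\beta_i=4\Lambda\varepsilon_i$ and $a_i=4\Lambda(4\Lambda^2+9)\varepsilon_i$, with $c$ small enough that $a_i\le1$. Let $\nu_l=\max_{i\ne l}a_iw_{il}/v_i$ and $R=25\sum_l\nu_l$. Suppose $\Delta>R$.

Condition (11) survives multiplication of $\xi$ by $\lambda\in(0,1)$. By Lemma 4 we may assume $d=m(\theta+u)$ with $\|u\|_\infty=R$. Put $\Phi_e=\mu(t_e)-\mu(t_e+u_e)$, so that $\xi_i=\sum_{l\ne i}\Phi_{il}$. The number $\Phi_e$ has the sign of $u_e$. By (4),
$$|\Phi_e|\ge\Lambda^{-1}w_e\min(|u_e|,1),\qquad |\Phi_e|\le\Lambda w_e|u_e|\ \text{ if }|u_e|\le1.$$

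*Choosing a level.* Call $s$ *bad* if, for some $i$, the vertices $l\ne i$ with $\big||u_l|-s\big|<2a_i$ have total weight $\sum w_{il}>v_i/2$. Let $\nu$ be the measure placing mass $\nu_l$ at $|u_l|$ for each $l$. Every bad $s$ is the centre of an open interval $I$ with $\nu(I)>|I|/8$. By the Vitali covering lemma, the bad set has Lebesgue measure at most $24\sum_l\nu_l<R$.

Choose $s\in(0,R)$ that is not bad, and put $z_i=\operatorname{sgn}(u_i)\mathbf 1\{|u_i|>s\}$. Then $z\ne0$, so $\partial z\neq\emptyset$ because $n\ge3$. As $z_i$ is an odd nondecreasing function of $u_i$, we have $z_e\Phi_e\ge0$ for all $e$. Hence
$$J:=\sum_{e\in\partial z}|\Phi_e|\ \le\ z\cdot\xi\ \le\ H:=\sum_{ij\in\partial z}w_{ij}\max(\varepsilon_i,\varepsilon_j).$$
Since $H>0$, it suffices to prove $H\le J/2$.

*Vertices near the level.* Let $X=\{i:\big||u_i|-s\big|\le\beta_i\}$ and take $i\in X$. Since $s$ is not bad, edges at $i$ with $|u_e|\ge a_i$ carry weight at least $v_i/2$. So $\sum_l|\Phi_{il}|\ge a_iv_i/(2\Lambda)$. By (11), the positive parts and the negative parts of the $\Phi_{il}$ each sum to at least $(a_i/(4\Lambda)-\varepsilon_i/2)v_i$.

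If $u_i>s$, every edge at $i$ with $u_e>\beta_i$ lies in $\partial z$. If $0\le u_i\le s$, every edge at $i$ with $u_e<-\beta_i$ lies in $\partial z$. The case $u_i<0$ is symmetric. Edges with $|u_e|\le\beta_i$ contribute at most $\Lambda\beta_iv_i$. Therefore
$$\sum_{l:\,il\in\partial z}|\Phi_{il}|\ge\Big(\frac{a_i}{4\Lambda}-\frac{\varepsilon_i}2-\Lambda\beta_i\Big)v_i\ge8\varepsilon_iv_i.$$
Summing over $X$ gives $\sum_{i\in X}\varepsilon_iv_i\le J/4$.

*Conclusion.* Let $e=ij\in\partial z$ with $\varepsilon_i\ge\varepsilon_j$. Either $s$ lies between $|u_i|$ and $|u_j|$, or both exceed $s$ and $u_i,u_j$ have the same sign. In both cases $\big||u_i|-s\big|\le|u_e|$. So either $i\in X$, or $|u_e|>\beta_i$ and $\varepsilon_iw_e\le|\Phi_e|/4$. Thus $H\le J/4+J/4$, a contradiction. ∎

Call a vertex set $\Gamma$ a *block* if there are positive numbers $p_i,g_l$ with $w_{il}\asymp p_ig_l$ for all $i\in\Gamma$ and $l\ne i$. With $G=\sum_lg_l$, we then have $w_{il}/v_i\le Cg_l/G$ unless $g_i>G/2$. At most one $i$ is exceptional, and $\sum_lw_{il}/v_i=1$ for that $i$. So for any partition of $[n]$ into blocks with uniform implied constants, (11) implies
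$$\Delta\le C\sum_\Gamma\max_{i\in\Gamma}\varepsilon_i.\tag{12}$$
We also use the following identity, valid on any index set with $G=\sum_ig_i$:
$$\sum_{i<j}g_ig_j(z_i+z_j)^2=\sum_ig_i(G-2g_i)z_i^2+\Big(\sum_ig_iz_i\Big)^2.\tag{13}$$

**Proof of Theorem 1(a) for (B).** Put $g_i=e^{-\theta_i}$. By (5), $w_{ij}\asymp g_ig_j$, so $[n]$ is a single block. Also $K_i(\varepsilon)\asymp\varepsilon^2v_i$ for $i\ge1$. We may assume $\Psi(\varepsilon)\le1/e$. Since $\varepsilon$ is small, every $v_i$ then exceeds any prescribed constant.

Let $G=\sum_{i\ge2}g_i$. For $i\ge2$ we have $g_i^2\le g_1g_i\le e^b$ and $v_i\le r^2+Cg_iG$. Hence $g_iG\ge cv_i\ge4g_i^2$. Applying (13) on $\{2,\dots,n\}$ gives $\sum_{i\ge2}v_iz_i^2\le Cz^\top Vz$. Also
$$v_1z_1^2\le2\sum_{j\ge2}w_{1j}(z_1+z_j)^2+2\sum_{j\ge2}v_jz_j^2\le Cz^\top Vz.$$
For $z\in\{0,\pm1\}^n$ we conclude that $\sum_iv_i|z_i|\le C\sum_{e\in\partial z}w_e$.

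By Bernstein's inequality, $|\xi_i|\le C\varepsilon v_i$ for all $i$, except with probability at most $2\Psi(\varepsilon)$. On this event (11) holds with all $\varepsilon_i$ equal to a constant multiple of $\varepsilon$. Now apply (12). ∎

**Proof of the upper bound in Theorem 3 for (B).** Here constants depend only on $r$. Put $g_i=e^{-|\theta_i|}\le1$. Then $w_{ij}\ge cg_ig_j$ by (4), and $\sum_ig_i\ge ne^{-M}\ge4$. By (13),
$$V\succeq\operatorname{diag}(\sigma_i^{-2}),\qquad \sigma_i^2=Ce^{M+|\theta_i|}/n.$$
Thus $1/v_i\le\sigma_i^2$ and $|(V^{-1})_{ij}|\le\sigma_i\sigma_j$.

Let $y=V^{-1}\xi$. Both $y_i$ and $\xi_i/v_i$ are sums over edges of independent centred terms. In each sum the total variance is at most $\sigma_i^2$, and the terms are bounded by $2r\sigma_i\max_j\sigma_j$.

Put $\varepsilon_i=C\sigma_i\sqrt{q\log n}$ with $C$ large. The hypothesis $q\log n\le cN$ makes $\max_i\varepsilon_i$ as small as we wish. By Bernstein's inequality, with probability at least $1-n^{-q}$,
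$$|y_i|\le\varepsilon_i/4\quad\text{and}\quad|\xi_i|\le\varepsilon_iv_i\qquad\text{for all }i.$$
Since $z\cdot\xi=\sum_ew_ez_ey_e$, condition (11) holds on this event. By (4), the sets $\{i:j\le\theta_i<j+1\}$, $j\in\mathbb Z$, are blocks. So (12) gives
$$\Delta\le C\sqrt{\frac{q\log n}n}\sum_{|j|\le M+1}e^{(M+|j|)/2}\le Ce^M\sqrt{\frac{q\log n}n}.\qquad∎$$

## 6. Lower bounds

We work under the hypotheses of Theorem 1 and use the classical change-of-measure method. For an edge set $F$, put
$$S_F=\sum_{e\in F}A_e,\qquad m_F(s)=\sum_{e\in F}\mu(t_e+s),\qquad K_F(s)=\sum_{e\in F}k(t_e,s).$$

**Lemma 8.** *Let $s\ge0$, with $s\le1/2$ in (G) and (B). Let $\mathbb Q$ be the law obtained from $\mathbb P=\mathbb P_\theta$ by replacing $t_e$ with $t_e+s$ on $F$.*

*(i) If $\mathbb Q(\mathcal E)\ge p>0$, then $\mathbb P(\mathcal E)\ge c_pe^{-K_F(2s)}$.*

*(ii) $\mathbb P(S_F\le m_F(s))\ge ce^{-K_F(2s)}$.*

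*Proof.* We may assume $F\ne\emptyset$. Let $X=S_F-m_F(s)$ and $v=\mathbb E_{\mathbb Q}X^2$. Then $d\mathbb P/d\mathbb Q=e^{sX-K_F(s)}$. By Chebyshev's inequality,
$$\mathbb P(\mathcal E)\ge\tfrac p2\exp\big(-K_F(s)-s\sqrt{2v/p}\big).$$
By (3) or (4), $K_F(2s)-K_F(s)\ge cs^2v$. Since $s\sqrt{2v/p}\le cs^2v+1/(2cp)$, this proves (i).

For (ii) it suffices to show $\mathbb Q(X\le0)\ge c$. Cauchy–Schwarz and Hölder give
$$\mathbb Q(X\le0)\ge\frac{(\mathbb E_{\mathbb Q}|X|)^2}{4v}\ge\frac{v^2}{4\,\mathbb E_{\mathbb Q}X^4}.$$
The fourth cumulant of an edge weight is $6w^2$ in (E), $w+6w^2$ in (G), and at most $r^2w$ in (B). So the last ratio is bounded below in (E), and also in the discrete models when $v$ is bounded below.

In the discrete models, $m_F(s)\le Cv$. So either $v$ is bounded below, or $m_F(s)\le1/2$. In the latter case $\mathbb Q(S_F=0)\ge1/2$. ∎

**Proof of Theorem 1(c).** Let $s=\varepsilon/2$. Put $\theta^{(i)}=\theta+s\mathbf e_i$ for $i\ge1$, and $\theta^{(0)}=\theta+s(\frac12\mathbf 1-\mathbf e_1)$. Passing to $\theta^{(i)}$ adds $s$ to $t_e$ exactly on $F_i$.

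These points and $\theta$ are at mutual distance at least $s/2$. So the events $\mathcal E_i=\{\|\tilde\theta-\theta^{(i)}\|_\infty<s/4\}$ are disjoint, and each implies $\|\tilde\theta-\theta\|_\infty\ge s/4$.

If $\mathbb P_{\theta^{(i)}}(\mathcal E_i)<1/2$ for some $i$, take $\theta'=\theta^{(i)}$. Otherwise Lemma 8(i) gives $\sum_i\mathbb P_\theta(\mathcal E_i)\ge c\Psi(\varepsilon)$, and we take $\theta'=\theta$. ∎

**Proof of Theorem 1(b).** Let $s'=\varepsilon/2$ and $s=\alpha s'$, where $\alpha\le1/2$ is a small constant. Define
$$\mathcal A=\bigcup_{i=0}^n\{S_{F_i}\le m_{F_i}(s)\}.$$
Each $S_{F_i}$ is a linear function of $d$. So $S_{F_i}=\sum_{jl\in F_i}\mu(\hat\theta_j+\hat\theta_l)$ whenever the MLE exists. Since $\mu$ strictly decreases, $\mathcal A$ implies $\Delta\ge s/2$.

By Lemma 8(ii), $\mathbb P(\mathcal A)\ge c\max_ie^{-K_i(2s)}$. This controls the terms $i=0,1$ of $\Psi(\varepsilon)$.

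Let $U=\{i:\theta_i\le s'\}$ in (E) and (G), and $U=\emptyset$ in (B). An edge inside $U$ satisfies
$$k(t_e,\varepsilon)-k(t_e,2s)\ge\varepsilon^2w(2\varepsilon)/4\ge c.$$
Therefore
$$\sum_{i\in U}e^{-K_i(\varepsilon)}\le|U|e^{-c(|U|-1)}\max_ie^{-K_i(2s)}\le C\,\mathbb P(\mathcal A).$$

Now let $I$ be the set of even vertices, or the set of odd vertices, outside $U\cup\{1\}$. For distinct $i,j\in I$ we have $j-1\notin I$ and $t_{i,j-1}\le t_{ij}$. If $\alpha$ is small enough, then
$$\mu(t_{ij})-\mu(t_{ij}+s)\le Cs\,w(t_{ij})\le c(s'-s)w(t_{ij})\le\mu(t_{i,j-1}+s)-\mu(t_{i,j-1}+s').\tag{14}$$
In (E) and (G) this uses (2) and $t_{ij}\ge2s'$. In (B) it uses (5).

For $i\in I$, split $F_i$ into the edges $F_i^{\rm out}$ leaving $I$ and the edges $F_i^{\rm in}$ inside $I$. Put
$$\mathcal O_i=\{S_{F_i^{\rm out}}\le m_{F_i^{\rm out}}(s')\},\qquad \mathcal N_i=\{S_{F_i^{\rm in}}\le m_{F_i^{\rm in}}(0)\}.$$
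Summing (14) over $j$ shows that $\mathcal O_i\cap\mathcal N_i\subseteq\mathcal A$. Lemma 8(ii) gives $\mathbb P(\mathcal O_i)\ge ce^{-K_i(\varepsilon)}$ and $\mathbb P(\mathcal N_i)\ge c$.

The events $\mathcal O_i$ are independent of each other and of all edges inside $I$. Decomposing according to the first $\mathcal O_i$ that occurs gives
$$\mathbb P(\mathcal A)\ge c\,\mathbb P\Big(\bigcup_{i\in I}\mathcal O_i\Big)\ge c\min\Big\{1,\sum_{i\in I}e^{-K_i(\varepsilon)}\Big\}.$$
The set $\{0,1\}$, the set $U$ and the two sets $I$ cover all terms of $\Psi(\varepsilon)$. ∎

## 7. Consequences

**Proof of Corollary 2.** The first assertion follows from Theorem 1(a) and (b), because $\Psi$ decreases in $\varepsilon$. In the two special cases, for $\varepsilon\le1$ we have $k(t_e,\varepsilon)\asymp\varepsilon^2\mu(t_e)\le C$. So $K_i(\varepsilon)\asymp\varepsilon^2\mathbb Ed_i$ for $i\ge1$, and $K_0(\varepsilon)\ge K_2(\varepsilon)-C$. This gives the equivalent condition. The rate follows from Theorem 1(a) with $\varepsilon=C\sqrt{\log n/\min_i\mathbb Ed_i}$. ∎

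**Completion of the proof of Theorem 3.** In (E) and (G), $w(M)=\gamma^{-2}$. In (G), also $\gamma\le e^{M/2}\min(M,1)$. Put $\varepsilon=C\gamma\sqrt{q\log n/n}$. If $q\log n\le cN$ with $c$ small, then $\varepsilon\le M$, and $\varepsilon$ is small in (G). By (2), for $0\le i\le n$,
$$K_i(\varepsilon)\ge\tfrac12(n-2)\varepsilon^2w(M+\varepsilon)\ge cn\varepsilon^2/\gamma^2.$$
Theorem 1(a) gives the upper bound.

For the lower bound, let $\varepsilon=c'\gamma\sqrt{\log n/n}$ with $c'$ small. Take all $\theta_i=M/2-\varepsilon$ in (E) and (G). Take all $\theta_i=M-\varepsilon$, with $b=0$, in (B). The ball of radius $\varepsilon$ about $\theta$ lies in the class. By (2) or (4), $K_i(\varepsilon)\le Cn\varepsilon^2/\gamma^2\le\log n$ for $i\ge1$. So $\Psi(\varepsilon)\ge1$, and Theorem 1(c) applies.

If $\gamma^2\log n=o(n)$, then $\log n=o(N)$, and the upper bound gives uniform consistency. Otherwise, along a subsequence, decrease $M$ until $\gamma^2\log n/n$ equals a small positive constant. The lower bound for this smaller class rules out uniform consistency. ∎

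**Example 1 (a closed formula).** In (E), suppose only that all $\theta_i\ge0$, and put
$$\rho=n^{-1/2}\max_{1\le j\le n}\theta_{n+1-j}\sqrt{\log(j+1)}.$$
Then $\mathbb P(\Delta\ge c\rho)\ge c$, and $\Delta=O_P(\rho)$ as $n\to\infty$.

For the first claim, take a maximizing $j$. The last $j$ vertices have $K_i(\rho)\le\frac12\log(j+1)$, so $\Psi(\rho)\ge1/2$.

For the second, use $k(t,\varepsilon)\ge\frac18\min(1,\varepsilon^2/t^2)$. It gives $K_0(x\rho)\ge c\min(n,x^2)$, and $K_i(x\rho)\ge c\min\{n,x^2\log(n+2-i)\}$ for $i>n/2$. The vertices $i\le n/2$ contribute no more to $\Psi$ than those with $i>n/2$. Hence $\Psi(x\rho)\le C(ne^{-cn}+e^{-cx^2})$ for large $x$.

**Example 2 (large expected degrees do not suffice).** In (G), let $\theta_2=\dots=\theta_n=\frac34\log n$ and $\theta_1=t-\theta_2$, with $0<t\le1/n$. Every expected degree is at least $n-1$. For fixed $\varepsilon$, the formula for $w$ gives $K_i(\varepsilon)=\log(1/t)+O_\varepsilon(1)$ for $i\ge2$. Also $K_1\ge K_2$ and $K_0\to\infty$. By Corollary 2, the MLE is consistent if and only if $nt\to0$. In particular, it is inconsistent when $t=1/n$.
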